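\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\va}{{\bm{\alpha}}}
\newcommand{\vb}{{\bm{\beta}}}
\newcommand{\vg}{{\bm{\gamma}}}
\newcommand{\ve}{{\bm{\varepsilon}}}
\newcommand{\one}{\bm{1}}
\newcommand{\zero}{\bm{0}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\pty}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\grd}{grd}

\title{Exact bounds on $k$-wise generalizations of oddtowns and eventowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

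\begin{document}
\maketitle

\begin{abstract}
Let $f_\va(n)$ be the largest number of subsets of $[n]$ such that, for each $i\le k$, any $i$ of them have an intersection of parity $\alpha_i$. Dong, Ouyang, and Wei proved that $f_\va(n)\sim(t!\,n/g)^{1/t}$ for every nonconstant $\va\in\F_2^k$, where the level $t$ and the grade $g$ of $\va$ satisfy $k\ge 2t+g-1$. For $k\ge 2t+g$ we determine $f_\va(n)$ exactly for all large $n$. We also show that the family of a given large size on the fewest points is unique and stable.

In the remaining case $k=2t+g-1$, our uniqueness statement fails. There we determine $f_\va(n)$ exactly for all $n$ outside a set of density zero, and to within $2$ for all large $n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two of the best-known applications of linear algebra to extremal set theory concern parities of intersections. Suppose that any two distinct members of a family of subsets of $[n]=\{1,\dots,n\}$ have an even intersection. Berlekamp~\cite{Ber} and Graver~\cite{Gra} showed that the family has at most $n$ members if all of them are odd (an \emph{oddtown}), and at most $2^{\lfloor n/2\rfloor}$ members if all of them are even (an \emph{eventown}). Both bounds are attained. We look for equally precise answers when intersections of more than two sets are restricted, a direction studied in~\cite{SV,OV,JO,WZG,DOW}.

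\paragraph{The $\va$-town problem.}
Fix $\va=(\alpha_1,\dots,\alpha_k)\in\F_2^k$. A family is an \emph{$\va$-town} if, for every $i\in[k]$, any $i$ distinct members meet in a set of size congruent to $\alpha_i$ modulo $2$. Let $f_\va(n)$ be the size of a largest $\va$-town on $[n]$. The two constant patterns are settled by the eventown theorem and its dual~\cite{JO}, so we assume that $\va$ is nonconstant.

Johnston and O'Neill~\cite{JO} introduced the problem. They gave exact values for $k\le3$ and for the patterns of length $4$ with linear growth, and asymptotics for the other patterns of length $4$. Wei, Zhang, and Ge~\cite{WZG}, sharpening a result of O'Neill and Verstra\"ete~\cite{OV}, found the asymptotics when the second half of $\va$ vanishes. Recently Dong, Ouyang, and Wei~\cite{DOW} found them for every pattern. Their answer uses the \emph{canonical vectors} $\vg^1,\dots,\vg^k\in\F_2^k$, given by
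\[
(\vg^{2i})_j=\binom{i-1}{j-1}\bmod 2,\qquad (\vg^{2i+1})_j=\binom{i+j-1}{i}\bmod 2 .
\]
These form a basis~\cite[Lemma~2]{DOW}, so we can write $\va=\sum_i c_i\vg^i$ with $c_i\in\{0,1\}$, where $c_i=0$ for $i>k$. The \emph{level} $t=\lv(\va)$ is the largest $\lfloor i/2\rfloor$ with $c_i=1$; constant patterns have level $0$. For $t\ge1$ the \emph{grade} is $g=\grd(\va)=c_{2t}+c_{2t+1}\in\{1,2\}$. Note that $k\ge 2t+g-1$. The main theorem of~\cite{DOW} states that
\begin{equation}\label{eq:DOW}
f_\va(n)=\bigl(1+o(1)\bigr)\,(t!\,n/g)^{1/t}.
\end{equation}

\paragraph{Exact values.}
It is convenient to invert the problem. Let $N_\va(m)$ be the least $n$ for which $[n]$ carries an $\va$-town with $m$ members, so that
\[
f_\va(n)=\max\{m:N_\va(m)\le n\}.
\]
Given a family $F_1,\dots,F_m$, the \emph{type} of a point is the vector in $\F_2^m$ recording which $F_i$ contain it. The \emph{core} of the family is the set of nonzero types that occur an odd number of times.

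Let $L_w\subseteq\F_2^m$ be the set of vectors of weight $w$, let $\overline L_w=L_w+\one$, and write $\pty{z}\in\{0,1\}$ for the parity of $z$. For $m\ge k$ put
\[
p_w=\pty{\sum_{i\ge w}c_{2i}\binom{m+i-w-1}{i-w}}\ \ (w\ge1),\qquad
q_w=\pty{\sum_{i\ge w}c_{2i+1}\binom{m+i-w-1}{i-w}}\ \ (w\ge0),
\]
and define
\[
X_\va=\bigcup_{p_w=1}L_w\ \cup\bigcup_{q_w=1}\overline L_w,\qquad
S_\va(m)=|X_\va|=\sum_{w=1}^t p_w\binom mw+\sum_{w=0}^t q_w\binom mw .
\]
The \emph{canonical town} has one point of each type in $X_\va$ and no other points. We will see that it is an $\va$-town. Our main result says that it is optimal in a strong sense.

\begin{theorem}\label{thm:main}
Let $\va\in\F_2^k$ have level $t\ge1$ and grade $g$, and suppose that $k\ge 2t+g$. Put $m_0=\max\{k,10t^2\}$. Every $\va$-town on $[n]$ with $m\ge m_0$ members and core $X$ satisfies
\[
n\ \ge\ S_\va(m)+\frac{|X\sd X_\va|}{(4t+1)^2}.
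\]
Thus $N_\va(m)=S_\va(m)$, the canonical town is the only optimal one up to relabeling, and
\[
f_\va(n)=\max\{m\ge m_0: S_\va(m)\le n\}\qquad\text{for every } n\ge S_\va(m_0).
\]
\end{theorem}

The table shows some examples with $k=6$, valid for $m\ge40$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\va$ & decomposition & lv & grd & $N_\va(m)$\\ \hline
$(0,0,1,0,1,0)$ & $\vg^2+\vg^3$ & 1 & 2 & $2m+\pty{m}$\\ \hline
$(0,1,0,0,0,0)$ & $\vg^2+\vg^4$ & 2 & 1 & $\binom m2+\pty{m+1}m$\\ \hline
$(0,1,1,0,0,1)$ & $\vg^3+\vg^5$ & 2 & 1 & $\binom m2+\pty{m+1}m+\pty{\binom m2}$\\ \hline
$(0,0,0,0,1,1)$ & $\vg^4+\vg^5$ & 2 & 2 & $2\binom m2+2\pty{m}m+\pty{\binom{m+1}2}$\\ \hline
\end{tabular}
\end{center}

\paragraph{The borderline patterns.}
Call $\va$ \emph{borderline} if $k=2t+g-1$. These are the only nonconstant patterns left out of Theorem~\ref{thm:main}. The basic example is $\ve=(0,\dots,0,1)$. For $m\ge k$ let
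\[
a=\Bigl\lfloor\frac k2\Bigr\rfloor,\qquad b=k-1-a,\qquad e_r=\pty{\binom{m-k+r}{r}},\qquad
E_k(m)=\sum_{r=0}^{a} e_r\left(\binom m{a-r}+\binom m{b-r}\right).
\]
Here and below, a binomial coefficient with negative lower index is zero.

\begin{theorem}\label{thm:border}
Let $\va\in\F_2^k$ be borderline of level $t$, let $m\ge k$, and let $Q$ be the least power of $2$ greater than $t$. Then $\vb=\va+\ve$ has level $s<t$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $s=0$, then $\va$ is $(0,\dots,0,1)$ or $(1,\dots,1,0)$, and
\[
N_{(0,\dots,0,1)}(m)=E_k(m)-1,\qquad
N_{(1,\dots,1,0)}(m)=\begin{cases}E_k(m)-1&\text{if $k$ is even and $m$ is odd},\\ E_k(m)-2&\text{otherwise}.\end{cases}
\]
\item If $s\ge1$, then
\[
N_\va(m)=E_k(m)-\kappa\binom ms+O_k(m^{s-1}),
\]
where $\kappa=0$ if $k$ is even, $m$ is odd and $\grd(\vb)=2$, and $\kappa=\grd(\vb)$ otherwise.
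\item If $m\equiv k\pmod Q$, then $N_\va(m)=S_\va(m)$.
\item If $m>2t+Q$, then some non-canonical $\va$-town with $m$ members has at most $S_\va(m)$ points.
\end{enumerate}
\end{theorem}

Part (iv) shows that the hypothesis $k\ge2t+g$ in Theorem~\ref{thm:main} cannot be dropped for any pattern. Part (i) determines $f_\va$ exactly when $s=0$.\footnote{Our values are one smaller than the entries in the tables of the arXiv version of~\cite{JO} for $(0,0,1)$ with $n\equiv2$, and for $(0,0,1,0)$ with $n\equiv2,3\pmod 4$. The $(0,0,1)$-town constructed there for $n=4r+2$ has $2r$ members, which is our value. For $(0,0,1,0)$, restricting to one member and to its complement gives a $(0,1,0)$-town and a $(0,1,1)$-town, and the bounds of~\cite{JO} for these already force $n\ge2m$.} Part (ii) does so for almost all $n$ when $s\ge1$.

\begin{corollary}\label{cor:f}
In case \textup{(ii)}, let $h(n)$ be the largest $m\ge k$ with $E_k(m)-\kappa\binom ms\le n$. Then $f_\va(n)=h(n)$ for all but $O_k(x^{s/t})$ integers $n\le x$, and $|f_\va(n)-h(n)|\le2$ for all large $n$.
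\end{corollary}

So for every pattern, the estimate \eqref{eq:DOW} is replaced by an exact formula valid for almost all $n$. We do not determine $f_\va(n)$ at the exceptional $n$ of Corollary~\ref{cor:f}.

Our constructions combine the layers used in~\cite{JO,WZG,DOW} by symmetric differences, which refines the Partition Sum Lemma of~\cite{JO}. Restricting to one member and to its complement is also an idea from~\cite{JO,DOW}. The main new tool is Lemma~\ref{lem:ball}(ii), which shows that one extra degree of vanishing improves an oddtown-type bound by a constant factor. Theorem~\ref{thm:border} rests on Wilson's rank formula~\cite{Wil}. The only result of~\cite{DOW} that we use is that the canonical vectors form a basis.

\paragraph{Paper organization.}
Section~\ref{sec:pre} restates the problem in terms of subsets of $\F_2^m$, and Section~\ref{sec:con} gives the constructions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:border} and Corollary~\ref{cor:f} in Section~\ref{sec:border}. Section~\ref{sec:rem} describes what remains open.

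\section{Preliminaries}\label{sec:pre}

For $I\subseteq[m]$ and $X\subseteq\F_2^m$, write $x_I=\prod_{i\in I}x_i$ and $\mu_X(I)=\sum_{x\in X}x_I\in\F_2$. Clearly $\mu_{X\sd Y}=\mu_X+\mu_Y$. We say that $X$ \emph{realizes} $\va$ if $\mu_X(I)=\alpha_{|I|}$ whenever $1\le|I|\le k$. Adding or deleting $\zero$ does not affect this property.

\begin{lemma}\label{lem:dict}
Let $\va$ be nonconstant and $m\ge k$. Sets $F_1,\dots,F_m$ are distinct and form an $\va$-town if and only if their core realizes $\va$. Hence $N_\va(m)$ is the minimum of $|X\setminus\{\zero\}|$ over all $X\subseteq\F_2^m$ realizing $\va$.
\end{lemma}

\begin{proof}
If $X$ is the core and $I\ne\varnothing$, then $\mu_X(I)$ is the parity of $|\bigcap_{i\in I}F_i|$. It remains to check that the sets are distinct when $X$ realizes $\va$. Choose $j<k$ with $\alpha_j\ne\alpha_{j+1}$. If, say, $F_1=F_2$, then $F_1\cap\dots\cap F_{j+1}=F_2\cap\dots\cap F_{j+1}$, a contradiction. Finally, a family has at least as many points as its core, and each $X\setminus\{\zero\}$ is the core of a family with exactly that many points.
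\end{proof}

A set $C\subseteq\F_2^m$ is \emph{$d$-null} if $\mu_C(I)=0$ for all $|I|\le d$, including $I=\varnothing$. Such sets are the mod $2$ version of the null designs of Frankl and Pach~\cite{FP}, and are the supports of the words of the Reed--Muller code $\mathrm{RM}(m-d-1,m)$. Equivalently, $\sum_{x\in C}P(x)=0$ for every polynomial $P$ of degree at most $d$ over a field $\K\supseteq\F_2$. We record three consequences.
\begin{itemize}
\item Every translate of a $d$-null set is $d$-null.
\item If $C$ is $d$-null and $d\ge1$, then both slices $C\cap\{x_i=0\}$ and $C\cap\{x_i=1\}$ are $(d-1)$-null. They remain so when the $i$-th coordinate is deleted.
\item Let $V_j(C)\subseteq\K^C$ consist of the restrictions of polynomials of degree at most $j$. If $C$ is $(i+j)$-null, then $V_i(C)$ and $V_j(C)$ are orthogonal under the standard bilinear form, so
\begin{equation}\label{eq:orth}
|C|\ge\dim V_i(C)+\dim V_j(C).
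\end{equation}
\end{itemize}

Let $B_t(v)$ be the Hamming ball of radius $t$ centered at $v$. Every function on $B_t(\zero)$ is given by a polynomial of degree at most $t$, because the matrix of values of the monomials $x_I$, $|I|\le t$, on this ball is unitriangular. We will also use the following theorem.

\begin{theorem}[Wilson~\cite{Wil}]\label{thm:wilson}
Let $0\le j\le\min\{\ell,m-\ell\}$. The inclusion matrix of $j$-subsets versus $\ell$-subsets of $[m]$ has rank
\[
\sum_{i=0}^j\pty{\binom{\ell-i}{j-i}}\left(\binom mi-\binom m{i-1}\right)
\]
over $\F_2$.
\end{theorem}

\section{The constructions}\label{sec:con}

Throughout this section $m\ge k\ge2$. Recall that $\binom{-u}{r}=(-1)^r\binom{u+r-1}{r}$. For $u\ge1$ and $0\le i\le m$, let $A_i^u$ be the union of the layers $L_{i-r}$ over those $0\le r\le i$ for which $\binom{-u}{r}$ is odd. If $|I|=j$, then $x_I=1$ at $\binom{m-j}{w-j}$ points of $L_w$ and at $\binom{m-j}{w}$ points of $\overline L_w$. Vandermonde's identity therefore gives
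\begin{equation}\label{eq:moments}
\mu_{A_i^u}(I)\equiv\binom{m-u-j}{i-j},\qquad \mu_{A_i^u+\one}(I)\equiv\binom{m-u-j}{i}\pmod 2 .
\end{equation}
We also note that, for $j\in[k]$,
\begin{equation}\label{eq:gamma}
(\vg^{2i})_j\equiv\binom{-j}{i-j},\qquad(\vg^{2i+1})_j\equiv\binom{-j}{i}\pmod2 .
\end{equation}

\begin{proposition}\label{prop:X}
For every $\va\in\F_2^k$, the set $X_\va$ realizes $\va$.
\end{proposition}

\begin{proof}
By \eqref{eq:moments} and \eqref{eq:gamma}, $A_i^m$ realizes $\vg^{2i}$ and $A_i^m+\one$ realizes $\vg^{2i+1}$. Take the symmetric difference of these sets according to the canonical decomposition of $\va$, and delete $\zero$. Only layers $L_w$ with $w\le a$ and $\overline L_w$ with $w\le b$ occur, and they are pairwise disjoint because $a+b<m$. The result is $X_\va$.
\end{proof}

Call $Y\subseteq\F_2^m$ an \emph{$\ve$-set} if it realizes $\ve$ and has even size. In other words, $Y$ is $(k-1)$-null and $\mu_Y(I)=1$ for all $|I|=k$. Translates of $\ve$-sets are $\ve$-sets, since $P(x+v)-P(x)$ has degree less than $k$ when $\deg P\le k$. Define
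\[
Z=Z_{k,m}=A_a^{m-k+1}\cup\bigl(A_b^{m-k+1}+\one\bigr)=\bigcup_{r\le a,\ e_r=1}L_{a-r}\ \cup\bigcup_{r\le b,\ e_r=1}\overline L_{b-r}.
\]

\begin{proposition}\label{prop:Z}
The set $Z$ is an $\ve$-set of size $E_k(m)$. Moreover, $\vg^{k-1}$ and $\vg^k$ both occur in the canonical decomposition of $\ve$.
\end{proposition}

\begin{proof}
The layers are disjoint, so $|Z|=E_k(m)$. For $|I|=j$, \eqref{eq:moments} gives
\[
\mu_Z(I)\equiv\binom{k-1-j}{a-j}+\binom{k-1-j}{b}.
\]
If $j<k$, the two terms are equal, as $(a-j)+b=k-1-j\ge0$. If $j=k$, they are $0$ and $\pm1$. So $Z$ is an $\ve$-set. Expanding the same two terms by Vandermonde's identity and using \eqref{eq:gamma}, we get
\[
\ve=\sum_{r=0}^{a-1}\binom{k-1}{r}\vg^{2(a-r)}+\sum_{r=0}^{b}\binom{k-1}{r}\vg^{2(b-r)+1}.
\]
Since $\{2a,2b+1\}=\{k-1,k\}$, the second claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

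Two sets realizing $\va$ differ, apart from $\zero$, by a $k$-null set. We will show that a nonempty $k$-null set has distinctly fewer than half of its points in the two balls that contain $X_\va$.

We begin with one ball. Part (i) below is the usual oddtown rank argument, as in~\cite{OV,WZG}. Part (ii) is related to work on decoding Reed--Muller codes~\cite{ASW,SSV}, where it is shown that a set with independent degree-$t$ evaluation vectors can be recovered from its moments of degree at most $2t+1$. To handle two balls, we need a gain by a constant factor.

\begin{lemma}\label{lem:ball}
Let $t\ge0$, $C\subseteq\F_2^m$, $v\in\F_2^m$ and $U=C\cap B_t(v)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $C$ is $2t$-null, then $|C|\ge2|U|$.
\item If $C$ is $(2t+1)$-null, then $|C|\ge\bigl(2+\frac1{t+1}\bigr)|U|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate so that $v=\zero$. Let $y_1,\dots,y_m,z_1,\dots,z_m$ be column vectors of length $t+1$ whose entries are independent indeterminates. Let $\K$ be the field they generate over $\F_2$, and put $V_j=V_j(C)\subseteq\K^C$. Restriction maps $V_t$ onto $\K^U$, so $\dim V_t\ge|U|$. Now (i) follows from \eqref{eq:orth}.

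For (ii), choose a subspace $W\subseteq V_t$ that restricts isomorphically onto $\K^U$. We claim that
\begin{equation}\label{eq:inj}
\text{no nonzero $\varphi\in W$ vanishes on $C\setminus U$.}
\end{equation}
Indeed, if $\varphi\in W$ vanishes there, then $\sum_{x\in U}\varphi(x)\psi(x)=\sum_{x\in C}\varphi(x)\psi(x)=0$ for every $\psi\in W$. Thus $\varphi$ vanishes on $U$, and so $\varphi=0$.

Consider the $(t+1)\times(t+1)$ matrix of linear forms
\[
\Lambda(x)=\sum_{i=1}^m x_i\,y_iz_i^{\mathsf T}.
\]
Its rank is at most the weight of $x$, so it is singular on $U$. If $x$ has weight at least $t+1$, then the indeterminates can be specialized to make $\Lambda(x)$ the identity matrix, so $\det\Lambda(x)\ne0$ in $\K$. Hence $\Lambda$ is invertible on $C\setminus U$.

Regard the elements of $W^{t+1}$ as functions $C\to\K^{t+1}$, and set
\[
H=\{\Phi\in W^{t+1}:\Lambda(x)\Phi(x)=0\text{ for all }x\in U\},\qquad R=\{\varphi\in V_{t+1}:\varphi|_U=0\}.
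\]
Then $H\cong\bigoplus_{x\in U}\ker\Lambda(x)$, so $\dim H\ge|U|$. The map $\Phi\mapsto\Lambda\Phi$ sends $H$ into $R^{t+1}$. It is injective: if $\Lambda\Phi=0$, then $\Phi$ vanishes on $C\setminus U$, and $\Phi=0$ by \eqref{eq:inj}. Therefore $\dim R\ge|U|/(t+1)$. By \eqref{eq:orth},
\[
|C|\ge\dim V_t+\dim V_{t+1}\ge|U|+\bigl(|U|+\dim R\bigr)\ge\Bigl(2+\frac1{t+1}\Bigr)|U|.\qedhere
\]
\end{proof}

Two antipodal balls can be almost separated by one coordinate.

\begin{lemma}\label{lem:two}
Let $m>2t\ge0$, let $C\subseteq\F_2^m$ be $(2t+2)$-null, and let $U=C\cap(B_t(\zero)\cup B_t(\one))$. Then
\[
|C|\ge\Bigl(2+\frac1{t+1}\Bigr)\Bigl(1-\frac tm\Bigr)|U|.
\]
\end{lemma}

\begin{proof}
By averaging, there is a coordinate $i$ in which at most $t|U|/m$ points of $U$ differ from the center of their ball. Apply Lemma~\ref{lem:ball}(ii) to the slice $x_i=0$ with $v=\zero$ and to the slice $x_i=1$ with $v=\one$, and add the results.
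\end{proof}

\begin{proposition}\label{prop:key}
Let $t\ge1$, $g\in\{1,2\}$ and $m\ge10t^2$. Let $\cB$ be a translate of $B_t(\zero)\cup B_{t+g-2}(\one)$. Then every $(2t+g)$-null set $C\subseteq\F_2^m$ satisfies
\[
|C|-2|C\cap\cB|\ge\frac{|C|}{(4t+1)^2}.
\]
\end{proposition}

\begin{proof}
We may assume that $\cB=B_t(\zero)\cup B_{t+g-2}(\one)$. Put $U=C\cap\cB$ and $\Delta=|C|-2|U|$. It suffices to show that $|U|\le(8t^2+4t)\Delta$, since then $|C|=\Delta+2|U|\le(4t+1)^2\Delta$.

\smallskip
\noindent\textbf{Case 1. $g=2$.} We have
\[
\Bigl(2+\frac1{t+1}\Bigr)\Bigl(1-\frac tm\Bigr)\ge2+\frac1{2t}-\frac52\cdot\frac1{10t}=2+\frac1{4t}.
\]
So Lemma~\ref{lem:two} gives $|U|\le4t\Delta$, which is enough.

\smallskip
\noindent\textbf{Case 2. $g=1$.} Let $U_0=C\cap B_t(\zero)$ and $U_1=C\cap B_{t-1}(\one)$. Choose $i$ such that at most $(t-1)|U_1|/m$ points of $U_1$ have $x_i=0$. The slices $C^0=C\cap\{x_i=0\}$ and $C^1=C\cap\{x_i=1\}$ are $2t$-null. Lemma~\ref{lem:ball}(i) gives
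\[
|C^0|\ge2|U_0\cap C^0|.
\]
Deleting the $i$-th coordinate sends $U\cap C^1$ into $B_{t-1}(\zero)\cup B_{t-1}(\one)\subseteq\F_2^{m-1}$. So Lemma~\ref{lem:two}, with $t-1$ and $m-1$ in place of $t$ and $m$, gives
\[
|C^1|\ge\lambda\,|U\cap C^1|,\qquad\text{where }\lambda=\Bigl(2+\frac1t\Bigr)\Bigl(1-\frac{t-1}{m-1}\Bigr).
\]
As $m-1\ge4(2t+1)(t-1)$, we have
\[
\lambda\ge\lambda\Bigl(1-\frac{t-1}m\Bigr)\ge\Bigl(2+\frac1t\Bigr)\Bigl(1-\frac{2(t-1)}{m-1}\Bigr)\ge2+\frac1{2t}.
\]
Adding the bounds for the two slices, we obtain $|C|\ge2|U_0|+(2+\frac1{2t})|U_1|$. That is, $|U_1|\le2t\Delta$. Finally, Lemma~\ref{lem:ball}(ii) applied to $C$ itself gives
\[
\frac{|U_0|}{2t}\le|C|-2|U_0|=\Delta+2|U_1|\le(4t+1)\Delta.
\]
Hence $|U|=|U_0|+|U_1|\le(8t^2+4t)\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $g=2$, then $X_\va\cup\{\zero\}$ lies in $B_t(\zero)\cup B_t(\one)$. If $g=1$, it lies in $B_t(\zero)\cup B_{t-1}(\one)$ or in $B_{t-1}(\zero)\cup B_t(\one)$. In each case it lies in a set $\cB$ as in Proposition~\ref{prop:key}.

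Let $C$ be $X\sd X_\va$, with $\zero$ added if this is needed to make the size even. By Lemma~\ref{lem:dict} and Proposition~\ref{prop:X}, $C$ is $k$-null, and hence $(2t+g)$-null. Therefore
\[
n\ge|X|=|X_\va|+|C\setminus\{\zero\}|-2|C\cap X_\va|\ge S_\va(m)+|C|-2|C\cap\cB|\ge S_\va(m)+\frac{|X\sd X_\va|}{(4t+1)^2}.
\]
The second inequality uses $\zero\in\cB\setminus X_\va$. If $n=S_\va(m)$, then $X=X_\va$ and $n=|X|$, so the town is canonical. Conversely, the canonical town is an $\va$-town with $S_\va(m)$ points. The formula for $f_\va(n)$ follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:border}}\label{sec:border}

We first show that $Z$ is a smallest $\ve$-set. The argument adds up the ranks of all the moment matrices of total degree $k$, in the spirit of the method of partial derivatives~\cite{NW}.

\begin{proposition}\label{prop:rank}
For $m\ge k\ge2$, every $\ve$-set $Y\subseteq\F_2^m$ has at least $E_k(m)$ points.
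\end{proposition}

\begin{proof}
Let $V_j=V_j(Y)$, taken over $\F_2$, and let $V_{-1}=0$. Fix $0\le j\le k$. Since $Y$ is $(k-1)$-null, the standard form induces a pairing of $V_j/V_{j-1}$ with $V_{k-j}$. For $|I|=j$ and $|J|=k-j$, its value on $x_I$ and $x_J$ is $\mu_Y(I\cup J)$, which is $1$ exactly when $I\cap J=\varnothing$. Thus $\dim V_j/V_{j-1}\ge\rho_j$, where $\rho_j$ is the $\F_2$-rank of the disjointness matrix of $j$-subsets versus $(k-j)$-subsets of $[m]$. As $\rho_j=\rho_{k-j}$,
\[
|Y|\ge\sum_{j=0}^k\rho_j=\sum_{j=0}^a\rho_j+\sum_{j=0}^b\rho_j .
\]
For $j\le a$, replacing $J$ by its complement turns the disjointness matrix into the matrix of Theorem~\ref{thm:wilson} with $\ell=m-k+j$. Hence
\[
\rho_j=\sum_{r\ge0}e_r\left(\binom m{j-r}-\binom m{j-r-1}\right).
\]
The two sums over $j$ telescope, and their total is $E_k(m)$.
\end{proof}

One parity class needs a second bound. Define $\pi\colon\F_2^m\to\F_2^{m-1}$ by $\pi(x)_i=x_i+x_m$, so that $\pi(x+\one)=\pi(x)$. Let $\pi_*X$ be the set of points with an odd number of preimages in $X$. The map $\pi_*$ respects symmetric differences, and $|\pi_*X\setminus\{\zero\}|\le|X\setminus\{\zero\}|$.

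\begin{lemma}\label{lem:fold}
If $k$ is even, $m>k$ is odd and $Y\subseteq\F_2^m$ is an $\ve$-set, then $|\pi_*Y|\ge E_k(m)$.
\end{lemma}

\begin{proof}
We have $\mu_{\pi_*Y}(I)=\sum_{x\in Y}\prod_{i\in I}(x_i+x_m)$. This vanishes for $|I|<k$. For $|I|=k$, the multilinear expansion of the product has exactly $k+1$ monomials of degree $k$, so the sum is $1$. Thus $\pi_*Y$ is an $\ve$-set, and $|\pi_*Y|\ge E_k(m-1)$ by Proposition~\ref{prop:rank}.

Write $m-k=2d+1$. By Lucas's theorem, the coefficients in $E_k(m)$ are $e_{2i}=\pty{\binom{d+i}{i}}$ and $e_{2i+1}=0$, while those in $E_k(m-1)$ are $e_{2i}=e_{2i+1}=\pty{\binom{d+i}{i}}$. Since $b=a-1$, Pascal's rule shows that both numbers equal $\sum_i\pty{\binom{d+i}{i}}\binom{m+1}{a-2i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:border}]
We have $t=a$. If $k$ is even then $c_k=1$, and if $k$ is odd then $c_{k-1}=c_k=1$. By Proposition~\ref{prop:Z}, adding $\ve$ removes all terms of level $t$, so $s<t$.

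Write $E=E_k(m)$, and call the pair $(k,m)$ \emph{special} if $k$ is even and $m$ is odd. Up to the point $\zero$, the sets realizing $\va$ are exactly the sets $Y\sd X_\vb$ with $Y$ an $\ve$-set. So Lemma~\ref{lem:dict} gives
\begin{equation}\label{eq:min}
N_\va(m)=\min\bigl\{|(Y\sd X_\vb)\setminus\{\zero\}|:Y\text{ is an $\ve$-set}\bigr\}.
\end{equation}
Proposition~\ref{prop:rank} and Lemma~\ref{lem:fold} now yield
\begin{align}
N_\va(m)&\ge E-1-|X_\vb|,\label{eq:low1}\\
N_\va(m)&\ge E-1-|\pi_*X_\vb\setminus\{\zero\}|\qquad\text{if $(k,m)$ is special}.\label{eq:low2}
\end{align}
For upper bounds we take $Y$ in \eqref{eq:min} to be a translate of $Z$. Always $Z\supseteq L_t$. If $(k,m)$ is not special, then
\begin{equation}\label{eq:anti}
Z\supseteq L_w\cup\overline L_w\qquad\text{for some }w\in\{t-1,t\}.
\end{equation}
Indeed, we can take $w=t$ if $k$ is odd. If $k$ and $m$ are even, then $e_1=1$ and we can take $w=t-1$.

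\smallskip
\noindent\textbf{Part (i).} If $\vb=\zero$, then $X_\vb=\varnothing$, and a translate of $Z$ containing $\zero$ attains \eqref{eq:low1}. Otherwise $\vb=\one$ and $X_\vb=\{\one\}$. In the non-special case, \eqref{eq:anti} provides a translate containing both $\zero$ and $\one$, and this attains \eqref{eq:low1}. In the special case $\pi_*X_\vb=\{\zero\}$, and a translate containing $\one$ attains \eqref{eq:low2}.

\smallskip
\noindent\textbf{Part (ii).} Here ``almost all'' means all but $O_k(m^{s-1})$. Apart from $O_k(m^{s-1})$ points, $X_\vb$ consists of one of $L_s$ and $\overline L_s$ if $\grd(\vb)=1$, and of both if $\grd(\vb)=2$. So \eqref{eq:low1} is the required lower bound when $\kappa\ne0$. When $\kappa=0$ we use \eqref{eq:low2} instead, noting that $L_s$ and $\overline L_s$ cancel under $\pi_*$.

Let $s\le w\le t$, and let $v$ have weight $w-s$. Then $L_w+v$ contains every point of $L_s$ whose support avoids that of $v$, hence almost all of $L_s$. Likewise $\overline L_w+v$ contains almost all of $\overline L_s$. In the non-special case, \eqref{eq:anti} therefore gives a translate of $Z$ containing almost all of $X_\vb$. This proves the upper bound in that case.

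In the special case, take $w=t$. Then $Z+v$ contains almost all of $L_s$, and $Z+v+\one$ contains almost all of $\overline L_s$. If $\grd(\vb)=1$, one of these two translates gives $N_\va(m)\le E-\binom ms+O_k(m^{s-1})$. If $\grd(\vb)=2$, either of them gives $N_\va(m)\le E-\binom ms+\binom ms+O_k(m^{s-1})$, as required.

\smallskip
\noindent\textbf{Part (iii).} By Lucas's theorem $e_r=1$ for all $r\le t$, so
\[
Z=B_a(\zero)\cup B_b(\one)\supseteq X_\va\cup\{\zero\}.
\]
If $X$ realizes $\va$, then $X\sd(Z\setminus X_\va)$ realizes $\ve$. By part (i) for $\ve$, we get
\[
E-1\le|X\setminus\{\zero\}|+\bigl(E-1-S_\va(m)\bigr).
\]
Thus $N_\va(m)\ge S_\va(m)$, and $X_\va$ attains this bound.

\smallskip
\noindent\textbf{Part (iv).} Let $D\subseteq\F_2^m$ be obtained from $Z_{2t+1,\,2t+Q}$ by appending zero coordinates. It is $2t$-null. Since $\binom{Q-1+r}{r}$ is even for $0<r<Q$, it consists of the vectors of weights $t$ and $t+Q$ supported on $[2t+Q]$. So half of $D$ lies in $L_t$.

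If $k=2t$, put $C=D$ and note that $X_\va\supseteq L_t$. If $k=2t+1$, let $C$ be the disjoint union of $D$ and $D+\one$, and note that $X_\va\supseteq L_t\cup\overline L_t$. In the latter case $C$ is $k$-null, because $P(x)+P(x+\one)$ has degree at most $2t$ when $\deg P\le k$. In both cases $C$ is a nonempty $k$-null set that avoids $\zero$ and has at least half of its points in $X_\va$. Hence $X_\va\sd C$ is the core of the required town.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:f}]
Put $T(m)=E_k(m)-\kappa\binom ms$. If $f_\va(n)\ne h(n)$ and $n$ is large, then $n$ lies between $T(m)$ and $N_\va(m)$ for some $m\ge k$. For $n\le x$ this forces $m=O_k(x^{1/t})$. Each such $m$ accounts for $O_k(m^{s-1})$ values of $n$, which gives $O_k(x^{s/t})$ exceptions in all.

Next, $T(m)=g\binom mt+\theta\binom m{t-1}+O_k(m^{t-2})$, where $\theta$ depends on $m$ only through its parity. So
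\[
T(m)-T(m-2)=2g\binom m{t-1}+O_k(m^{t-2}).
\]
Since $s<t$, it follows that $N_\va(m-2)\le T(m)$ and $T(m-2)\le N_\va(m)$ for large $m$. Taking $m=h(n)$ in the first inequality and $m=f_\va(n)$ in the second gives $|f_\va(n)-h(n)|\le2$.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

For large $m$, the only quantity we have not determined is the term $O_k(m^{s-1})$ in Theorem~\ref{thm:border}(ii), when $m\not\equiv k\pmod Q$. By \eqref{eq:min}, it depends on how much of $X_\vb$ an $\ve$-set of nearly minimum size can contain. We used only translates of $Z$, but exchanges like the one in the proof of part (iv) produce further minimum $\ve$-sets, and we have no classification of them.

\begin{problem}
Determine $N_\va(m)$ for all large $m$ when $\va$ is borderline and $\lv(\va+\ve)\ge1$.
\end{problem}

The threshold $10t^2$ in Theorem~\ref{thm:main} comes from the gain $1/(t+1)$ in Lemma~\ref{lem:ball}(ii). The example $C=\F_2^{2t+2}$ shows that this gain cannot be larger than $O(t^{-1/2})$.

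\begin{problem}
Find the best constant in Lemma~\ref{lem:ball}\textup{(ii)}, and the least $m_0$ for which the canonical town is optimal for all $m\ge m_0$ in Theorem~\ref{thm:main}.
\end{problem}

\begin{thebibliography}{99}

\bibitem{ASW} E.~Abbe, A.~Shpilka, and A.~Wigderson. Reed--Muller codes for random erasures and errors. arXiv:1411.4590.

\bibitem{Ber} E.~R. Berlekamp. On subsets with intersections of even cardinality. \emph{Canad. Math. Bull.}, 12:471--474, 1969.

\bibitem{DOW} Z.~Dong, M.~Ouyang, and L.~Wei. Sharp bounds on $k$-wise generalizations of oddtowns and eventowns. arXiv:2606.11139.

\bibitem{FP} P.~Frankl and J.~Pach. On the number of sets in a null $t$-design. \emph{European J. Combin.}, 4:21--23, 1983.

\bibitem{Gra} J.~E. Graver. Boolean designs and self-dual matroids. \emph{Linear Algebra Appl.}, 10:111--128, 1975.

\bibitem{JO} G.~Johnston and J.~O'Neill. A few new oddtown and eventown problems. arXiv:2312.13588.

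\bibitem{NW} N.~Nisan and A.~Wigderson. Lower bounds on arithmetic circuits via partial derivatives. \emph{Comput. Complexity}, 6:217--234, 1996/97.

\bibitem{OV} J.~O'Neill and J.~Verstra\"ete. A note on $k$-wise oddtown problems. arXiv:2011.09402.

\bibitem{SSV} R.~Saptharishi, A.~Shpilka, and B.~L. Volk. Efficiently decoding Reed--Muller codes from random errors. arXiv:1503.09092.

\bibitem{SV} B.~Sudakov and P.~Vieira. Two remarks on even and oddtown problems. arXiv:1610.07907.

\bibitem{WZG} X.~Wei, X.~Zhang, and G.~Ge. On set systems with strongly restricted intersections. arXiv:2404.08280.

\bibitem{Wil} R.~M. Wilson. A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets. \emph{European J. Combin.}, 11:609--615, 1990.

\end{thebibliography}

\end{document}
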